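\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, mathtools}
\usepackage[letterpaper, margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\dd}{\,\mathrm d}

\title{Steklov spectral rigidity of geodesic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
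Speciel recently proved that a smooth bounded domain in $\R^n$, $n\geq3$, is a ball if its Steklov eigenvalues agree with those of a ball up to $o(k^{-1/(n-1)})$. We extend this theorem, imposing the rate on one side only, to geodesic balls of every radius in all simply connected space forms and all noncompact rank-one symmetric spaces. In the projective spaces we obtain an explicit range of radii that contains all convex balls. We then show that the Euclidean ball is determined in the same way among all compact manifolds of nonnegative sectional curvature, and in dimension three among those of nonnegative Ricci curvature, with analogues for other lower bounds. Finally, we prove that no rate is needed for Euclidean domains of revolution, whereas convergence alone never suffices in the complex, quaternionic, and octonionic hyperbolic spaces.
\end{abstract}

\maketitle

\section{Introduction}

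Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\geq3$ with smooth nonempty boundary $\Sigma$ and outward unit normal $\nu$. Put $m=n-1$. The \emph{Dirichlet-to-Neumann operator} $\Lambda$ sends a function on $\Sigma$ to the normal derivative of its harmonic extension. It is a nonnegative self-adjoint elliptic pseudodifferential operator of order one. Its eigenvalues $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$, listed with multiplicity, form the \emph{Steklov spectrum} of $M$. All Laplacians below are nonnegative.

The model for our results is the Euclidean ball. Polterovich and Sher \cite{PS} showed that the three-dimensional ball is determined by its Steklov spectrum among smooth domains with connected boundary, and conjectured the same in every dimension. Speciel \cite{Sp} proved this for all smooth bounded domains in $\R^n$. Writing $s_k$ for the eigenvalues of the ball, he needs only that $\sigma_k-s_k=o(k^{-1/(n-1)})$.

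In this paper, we replace the Euclidean ball by a geodesic ball $B$, enlarge the class of competitors, and examine the rate. We continue to write $s_k$ for the Steklov eigenvalues of $B$. Our spectral hypothesis is the weaker, one-sided condition
\begin{equation}\label{eq:hyp}
  \sigma_k-s_k\to0
  \qquad\text{and}\qquad
  \liminf_{k\to\infty}k^{1/(n-1)}(\sigma_k-s_k)\geq0.
\end{equation}

\subsection{Balls in two-point homogeneous spaces}

A Riemannian manifold is \emph{two-point homogeneous} if its isometries act transitively on unit tangent vectors. Those of constant curvature are the simply connected space forms and the real projective spaces. The others are the hyperbolic spaces $\K\mathrm H^d$ and the projective spaces $\K\mathrm P^d$, where $\K$ is $\C$, $\mathbb H$, or $\mathbb O$ and $d\geq2$, with $d=2$ for $\mathbb O$. For these we set $q=\dim_\R\K$, so that $n=qd$, and we scale the sectional curvatures to fill $[-4,-1]$ or $[1,4]$.

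\begin{maintheorem}\label{thm:A}
Let $X$ be a two-point homogeneous space of dimension $n\geq3$, and let $B\subset X$ be a geodesic ball of radius $r<\operatorname{diam}X$. If $X$ is compact and of nonconstant curvature, assume that
\begin{equation}\label{eq:range}
  (n-1)\cot^2r\geq q-\tfrac45.
\end{equation}
Then every bounded domain $\Omega\subset X$ with smooth boundary that satisfies \eqref{eq:hyp} is a geodesic ball of radius $r$.
\end{maintheorem}

In particular, each of these balls is determined by its Steklov spectrum among smooth domains in $X$. Condition \eqref{eq:range} holds for all convex balls, which are those with $r\leq\pi/4$. It is close to mean convexity, which reads $(n-1)\cot^2r\geq q-1$. We do not know what happens for larger balls in $\K\mathrm P^d$.

The case $X=\R^n$ contains the theorem of \cite{Sp}. For three-dimensional simply connected space forms and exactly equal spectra, the result is due to Wang and Yun \cite{WY}, who use noncommutative residues. In nonconstant curvature we know of no earlier result of this kind. Balls in $\K\mathrm H^d$ maximize $\sigma_1$ among domains of given volume \cite{CR}, but the volume of a domain is not known to be a Steklov invariant.

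We follow \cite{PS,Sp} in comparing the first three heat invariants. In constant curvature, Speciel's argument adapts directly and shows that $\Sigma$ is umbilic. In the other spaces geodesic spheres are not umbilic, and the comparison leaves a term of indefinite sign. In Section~\ref{sec:rank-one}, we cancel this term with an integral identity that holds on every closed hypersurface. What remains is a positive definite quadratic form in the difference between the shape operators of $\Sigma$ and of a geodesic sphere.

\subsection{Balls among manifolds with curvature bounded below}

Our second result does not require the competitor to lie in the model space.

\begin{maintheorem}\label{thm:B}
Let $B$ be a geodesic ball in the simply connected space form of dimension $n\geq3$ and curvature $\kappa$. If $\kappa>0$, assume that $B$ lies in a closed hemisphere. Let $M$ be a compact connected $n$-manifold with smooth boundary and $\Ric\geq(n-1)\kappa g$. If $n\geq4$, assume also that, at points of $\Sigma$, the planes containing $\nu$ have sectional curvature at least $\kappa$. If \eqref{eq:hyp} holds, then $M$ is isometric to $B$.
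\end{maintheorem}

Since the Weyl law determines the dimension, we obtain the following.

\begin{corollary}
For $n\geq3$, the Euclidean $n$-ball is determined by its Steklov spectrum among all compact connected manifolds with smooth boundary and nonnegative sectional curvature. For $n=3$, nonnegative Ricci curvature suffices.
\end{corollary}

The closest earlier result is \cite[Theorem~1.1]{WY}, where $n=3$, the curvature of $M$ is constant, and the spectra are equal. The proof of Theorem~\ref{thm:B}, in Section~\ref{sec:comparison}, shows that $\Sigma$ is a round sphere and then relies on work of Hang and Wang \cite{HW}.

Two manifolds with isometric collars have eigenvalues that differ by $O(k^{-\infty})$ \cite[Section~2]{GPPS}. Some interior hypothesis is therefore necessary. So is the restriction to a hemisphere: the complements of equal balls of radius less than $\pi/2$ in $\mathbb S^n$ and in $\R\mathrm P^n$ have isometric collars. We do not know whether the extra boundary assumption for $n\geq4$ is needed.

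\subsection{The rate of convergence}

One would like to delete the second condition in \eqref{eq:hyp}. Whether this is possible depends on the ambient space.

\begin{maintheorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Let $\Omega\subset\R^n$, $n\geq3$, be a bounded domain with smooth boundary, invariant under the rotations about an axis. If $\sigma_k-s_k\to0$ for a ball $B\subset\R^n$, then $\Omega$ is congruent to $B$.
\item For every geodesic ball $B\subset\K\mathrm H^d$, where $\K\neq\R$, there is a bounded domain in $\K\mathrm H^d$ with smooth disconnected boundary such that $\sigma_k-s_k\to0$.
\end{enumerate}
\end{maintheorem}

Thus Theorem~\ref{thm:A} is false without a rate. In $\R^n$, convergence alone determines the volume and total mean curvature of $\Sigma$. It therefore gives rigidity in any class where balls are the only equality cases of Minkowski's inequality. This includes the mean convex domains in $\R^3$, by the recent work \cite{FM,LL,LW}. That inequality fails for surfaces of revolution \cite{CEK}, and our proof of (1), in Section~\ref{sec:rate}, instead compares two closed geodesics. We have not been able to remove the symmetry assumption from (1).

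\section{Heat invariants and constant curvature}\label{sec:heat}

In this section, we extract geometric information from \eqref{eq:hyp} and prove Theorem~\ref{thm:A} in constant curvature. Let $A=\nabla\nu$ be the shape operator of $\Sigma$, let $H=\tr A/m$, and let $\mathring A=A-HI$. We write $h$ for the constant value of $H$ on $\partial B$.

\subsection{Comparison of heat invariants}

As $t\to0$,
\[
  \Tr e^{-t\Lambda}=a_0t^{-m}+a_1t^{1-m}+a_2t^{2-m}+o(t^{2-m}).
\]
Polterovich and Sher \cite[Section~1]{PS} computed these coefficients for an arbitrary metric. With $C_m=(2\pi)^{-m}\Gamma(m)\vol(\mathbb S^{m-1})$ and $H_2=H^2-|\mathring A|^2/(m(m-1))$, they are
\begin{gather*}
  a_0=C_m\vol(\Sigma),\qquad a_1=\frac{(m-1)C_m}2\int_\Sigma H,\\
  \begin{aligned}
  a_2=\frac{C_m}{8(m-1)}\int_\Sigma\Big(&\frac{m(m-1)(m^2+m-4)}{m+2}H^2-\frac{(m^2-1)(m-2)}{m+2}H_2\\
  &+\frac{m-1}m\Scal-\frac{m-3}{3m}\Scal_\Sigma\Big).
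  \end{aligned}
\end{gather*}
The Gauss equation $\Scal_\Sigma=\Scal-2\Ric(\nu,\nu)+m(m-1)H_2$ turns the last formula into
\begin{equation}\label{eq:a2}
  a_2=\frac{C_m}{8(m-1)}\int_\Sigma\Big(\alpha H^2+\beta|\mathring A|^2+\frac23\Scal+\frac{2(m-3)}{3m}\Ric(\nu,\nu)\Big),
\end{equation}
where
\[
  \alpha=\frac{(m-1)(3m^2-7m+6)}3,\qquad \beta=\frac{4(m^2-m-3)}{3m(m+2)}.
\]
Both constants are positive when $m\geq3$. When $m=2$, we use Gauss--Bonnet instead:
\begin{equation}\label{eq:a2-three}
  a_2=\frac1{16\pi}\int_\Sigma\Big(H^2+\frac12\Scal\Big)+\frac{\chi(\Sigma)}{24}.
\end{equation}

The next lemma is a one-sided version of the comparison in \cite[Section~2.1]{Sp}.

\begin{lemma}\label{lem:heat}
If $\sigma_k-s_k\to0$, then $\vol(\Sigma)=\vol(\partial B)$ and $\int_\Sigma(H-h)=0$. If \eqref{eq:hyp} holds, then also $a_2(M)\leq a_2(B)$.
\end{lemma}

\begin{proof}
By the mean value theorem and the Weyl law, for $k\geq1$,
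\[
  e^{-t\sigma_k}-e^{-ts_k}=-t(\sigma_k-s_k)e^{-t\xi_k}
  \qquad\text{with }\xi_k\geq ck^{1/m},
\]
where $c>0$ is fixed. Comparison with integrals gives, since $m\geq2$,
\[
  \sum_{k\geq1}e^{-ctk^{1/m}}\leq Ct^{-m},\qquad
  \sum_{k\geq1}k^{-1/m}e^{-ctk^{1/m}}\leq Ct^{1-m}.
\]
Let $D(t)$ be the heat trace of $M$ minus that of $B$, and fix $\delta>0$. If $|\sigma_k-s_k|\leq\delta$ for large $k$, then $|D(t)|\leq C\delta t^{1-m}+O(t)$. If $\sigma_k-s_k\geq-\delta k^{-1/m}$ for large $k$, then $D(t)\leq C\delta t^{2-m}+O(t)$. As $\delta$ is arbitrary, the first estimate shows that $a_0$ and $a_1$ agree, and the second then compares $a_2$.
\end{proof}

We will repeatedly use the consequence $\int_\Sigma(H^2-h^2)=\int_\Sigma(H-h)^2$.

\subsection{Periodicity of the boundary flow}

Let $\Phi_t$ be the geodesic flow on the unit tangent bundle of $\Sigma$, which we identify with the unit cotangent bundle. By \cite[Chapter~12, Proposition~C.1]{Ta}, the operator $\Lambda-\sqrt{\Delta_\Sigma}$ has order zero and principal symbol $-b/2$, where
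\begin{equation}\label{eq:b}
  b(v)=\tr A-\langle Av,v\rangle.
\end{equation}
The following argument is Speciel's \cite[Section~2.2]{Sp}.

\begin{lemma}\label{lem:periodic}
Let $B$ be a ball in a space of constant curvature, with $\partial B$ a round sphere of radius $\rho$, and set $T=2\pi\rho$. If $\sigma_k-s_k\to0$, then $e^{iT\Lambda}-\zeta\Id$ is compact for some $|\zeta|=1$, and $\Phi_T=\Id$.
\end{lemma}

\begin{proof}
On $\partial B$ the symbol $b$ is the constant $(m-1)h$. Hence $\Lambda_B-\sqrt{\Delta_{\partial B}}+(m-1)h/2$ is compact. By symmetry, it acts as a scalar on the spherical harmonics of each degree $j$. The eigenvalue of $\Lambda_B$ in degree $j$ is thus $j/\rho+c+o(1)$ for a constant $c$. It follows that $e^{iT\sigma_k}\to\zeta=e^{iTc}$, which proves the first claim.

Consequently, $e^{iT\Lambda}Pe^{-iT\Lambda}-P$ is compact for every pseudodifferential operator $P$ of order zero. By Egorov's theorem, the principal symbol of every such $P$ is invariant under $\Phi_T$. Therefore $\Phi_T=\Id$.
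\end{proof}

Recall that a closed connected manifold of dimension at least two with periodic geodesic flow has finite fundamental group \cite[Theorem~7.37]{Be}.

\begin{proposition}\label{prop:umbilic}
Let $B$ be a ball in a space of constant curvature $\kappa$. Suppose that $M$ satisfies \eqref{eq:hyp} and that $\Ric\geq m\kappa g$ at points of $\Sigma$. Then $A=hI$ and $\Ric=m\kappa g$ at points of $\Sigma$.
\end{proposition}

\begin{proof}
If $m\geq3$, then Lemma~\ref{lem:heat} and \eqref{eq:a2} give
\[
  \int_\Sigma\Big(\alpha(H-h)^2+\beta|\mathring A|^2+\frac23(\Scal-nm\kappa)+\frac{2(m-3)}{3m}(\Ric(\nu,\nu)-m\kappa)\Big)\leq0.
\]
Each term is nonnegative and so vanishes. The nonnegative tensor $\Ric-m\kappa g$ then has zero trace on $\Sigma$, and the claim follows.

Let $m=2$. By Lemma~\ref{lem:periodic}, each component of $\Sigma$ has finite fundamental group, hence positive Euler characteristic. Since $\chi(\Sigma)=2\chi(M)$ is even, it is at least $2$. Now \eqref{eq:a2-three} gives
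\[
  \frac1{16\pi}\int_\Sigma\Big((H-h)^2+\frac12(\Scal-6\kappa)\Big)+\frac{\chi(\Sigma)-2}{24}\leq0.
\]
Hence $\chi(\Sigma)=2$, and $H=h$ and $\Ric=2\kappa g$ on $\Sigma$. In dimension three, the last identity makes all sectional curvatures equal to $\kappa$ on $\Sigma$. The Gauss curvature of $\Sigma$ is then $\kappa+h^2-|\mathring A|^2/2$, and its integral is $4\pi$. Since $(\kappa+h^2)\vol(\partial B)=4\pi$ as well, $\mathring A=0$.
\end{proof}

\subsection{Recognizing a geodesic sphere}

Now let $\Omega\subset X$ and $r$ be as in Theorem~\ref{thm:A}. For $x\in\Sigma$, the geodesic sphere of radius $r$ about $F(x)=\exp_x(-r\nu)$ is tangent to $\Sigma$ at $x$. Let $A_0(x)$ be its shape operator there.

\begin{lemma}\label{lem:recognize}
If $A=A_0$ on $\Sigma$ and $\vol(\Sigma)=\vol(\partial B)$, then $\Omega$ is a geodesic ball of radius $r$.
\end{lemma}

\begin{proof}
We have $\mathrm dF_x(w)=J(r)$, where $J$ is the Jacobi field along $t\mapsto\exp_x(-t\nu)$ with $J(0)=w$ and $J'(0)=-Aw$. Since $A=A_0$, this field also arises from a variation through geodesics ending at $F(x)$. Thus $J(r)=0$, and $F$ is locally constant. Each component of $\Sigma$ is therefore an open and closed subset of a geodesic sphere of radius $r$, with $\nu$ pointing away from the center. The volume condition leaves room for only one such sphere.
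\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} in constant curvature]
Here $A_0=hI$. Combine Lemma~\ref{lem:heat}, Proposition~\ref{prop:umbilic}, and Lemma~\ref{lem:recognize}.
\end{proof}

\section{Symmetric spaces of nonconstant curvature}\label{sec:rank-one}

In this section, we complete the proof of Theorem~\ref{thm:A}. Let $X=\K\mathrm P^d$ and $\varepsilon=1$, or $X=\K\mathrm H^d$ and $\varepsilon=-1$. Set $\ell=q-1$ and $p=n-q$, so that $m=\ell+p\geq3$ and $1\leq\ell<p$.

\subsection{An integral identity}

We recall the standard description of the curvature of $X$; see \cite[Chapter~3]{Be}. The metric is Einstein and the curvature tensor $R$ is parallel. Each unit vector $v$ lies in a unique $\K$-line $L_v$, a real subspace of dimension $q$, and $L_w=L_v$ for all unit $w\in L_v$. If $P_v$ is the orthogonal projection onto $L_v$, then
\begin{equation}\label{eq:curvature}
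  R(w,v)v=\varepsilon\big(w+3P_vw-4\langle w,v\rangle v\big).
\end{equation}
We write $R(u,v,w,z)=\langle R(u,v)w,z\rangle$. For unit $v$ and $w$, the symmetry of $R(w,v,v,w)$ gives $|P_vw|^2=|P_wv|^2$. This number is therefore unchanged when $w$ moves among the unit vectors of $L_w$. Averaging over an orthonormal basis of $L_w$ yields
\begin{equation}\label{eq:gram}
  |P_vw|^2=\frac1q\tr(P_vP_w).
\end{equation}

Let $\Pi$ be the restriction of $P_\nu$ to $T\Sigma$. It is a projection of rank $\ell$, and $E=R(\cdot,\nu)\nu$ equals $\varepsilon(I+3\Pi)$ on $T\Sigma$. Put
\[
  \mathring\Pi=\Pi-\frac\ell mI,\qquad \tau=|\mathring\Pi|^2=\frac{\ell p}m.
\]
Let $\lambda=\cot r$ if $\varepsilon=1$, and $\lambda=\coth r$ if $\varepsilon=-1$. By the Jacobi equation, $A_0$ equals $\lambda$ on the kernel of $\Pi$ and $\lambda-\varepsilon/\lambda$ on its range. Thus
\begin{equation}\label{eq:A0}
  A_0=hI+y_0\mathring\Pi,\qquad y_0=-\frac\varepsilon\lambda,\qquad mh=m\lambda+\ell y_0.
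\end{equation}

Define a quadratic form $Q$ on symmetric endomorphisms of $T_x\Sigma$ by
\[
  3\varepsilon Q(S)=(\tr S)\langle E,S\rangle-\langle E,S^2\rangle+\sum_{i,j}R(e_i,e_j,Se_i,Se_j),
\]
where $e_1,\dots,e_m$ is any orthonormal basis.

\begin{proposition}\label{prop:identity}
We have $\int_\Sigma Q(A)=\int_\Sigma Q(A_0)$.
\end{proposition}

For $\K=\C$, this is equivalent to Yano's integral formula \cite{Ya} for the vector field $J\nu$, a classical tool in the study of real hypersurfaces (see \cite{Ok}). The proof below treats all $\K$ at once.

\begin{proof}
Set $C_{ijk}=R(e_i,e_j,\nu,e_k)$. The Codazzi equation states that $C_{ijk}=\nabla_iA_{jk}-\nabla_jA_{ik}$, where $\nabla$ is the connection of $\Sigma$. Consider the tangent vector field $Y_i=\sum_{j,k}C_{ijk}A_{jk}$. Since $C$ is antisymmetric in its first two indices,
\[
  \diver Y=\tfrac12|C|^2+\sum_{i,j,k}(\nabla_iC_{ijk})A_{jk}.
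\]
Choose the frame to be parallel on $\Sigma$ at a given point. The ambient derivatives of $e_i$ and $\nu$ in the direction $e_l$ are then $-A_{li}\nu$ and $Ae_l$. As $R$ is parallel,
\[
  \nabla_lC_{ijk}=A_{li}E_{jk}-A_{lj}E_{ik}+R(e_i,e_j,Ae_l,e_k).
\]
Contracting gives $\diver Y=\frac12|C|^2+3\varepsilon Q(A)$.

The function $|C|^2$ depends only on the unit vector $\nu$, so by two-point homogeneity it is a constant of $X$. The divergence theorem shows that $Q(A)$ has the same average over all closed two-sided hypersurfaces. For the same reason as before, $Q(A_0)$ is constant, and it equals this average on $\partial B$.
\end{proof}

\begin{lemma}\label{lem:algebra}
Let $S$ be symmetric and orthogonal to $I$ and $\mathring\Pi$. Then, for $t,y\in\R$,
\[
  Q(tI+y\mathring\Pi+S)=\tau(mty-\ell y^2)+Q(S)
  \qquad\text{and}\qquad
  -\ell|S|^2\leq Q(S)\leq|S|^2.
\]
\end{lemma}

\begin{proof}
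Let $Z$ be any trace-free symmetric endomorphism, with orthonormal eigenvectors $e_i$ and eigenvalues $z_i$. Put $c_i=|P_\nu e_i|^2$ and $c_{ij}=|P_{e_i}e_j|^2=c_{ji}$. Taking the traces of $\Pi$ and $P_{e_i}$ gives
\[
  \sum_ic_i=\ell,\qquad \sum_{j\neq i}c_{ij}=\ell-c_i.
\]
By \eqref{eq:curvature},
\[
  Q(tI+Z)=\sum_{i\neq j}(c_i-c_{ij})(t+z_i)(t+z_j).
\]
The coefficient of $t^2$ is $(m-1)\ell-(m\ell-\ell)=0$. The coefficient of $t$ is $\sum_iz_i(mc_i-\ell)=m\langle\mathring\Pi,Z\rangle$. Hence
\begin{equation}\label{eq:shift}
  Q(tI+Z)=mt\langle\mathring\Pi,Z\rangle+Q(Z).
\end{equation}
Since $\sum_iz_i=0$, we have $Q(Z)=-\sum_ic_iz_i^2-\sum_{i\neq j}c_{ij}z_iz_j$. Using $c_{ii}=1$ and \eqref{eq:gram}, we obtain
\[
  Q(Z)+\ell|Z|^2=\frac12\sum_{i,j}c_{ij}(z_i-z_j)^2,
  \qquad
  |Z|^2-Q(Z)=\sum_ic_iz_i^2+\frac1q\Big|\sum_iz_iP_{e_i}\Big|^2.
\]
Both right-hand sides are nonnegative, which proves the two bounds.

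The first right-hand side vanishes for $Z=\mathring\Pi$, because $c_{ij}=0$ when $e_i\in L_\nu$ and $e_j\perp L_\nu$. A zero of a nonnegative quadratic form lies in its kernel. Therefore $Q(y\mathring\Pi+S)=-\ell\tau y^2+Q(S)$, and \eqref{eq:shift} finishes the proof.
\end{proof}

\subsection{Completing the square}

\begin{proof}[Proof of Theorem~\ref{thm:A} in nonconstant curvature]
Decompose
\[
  A-A_0=uI+v\mathring\Pi+S,
\]
where $S$ is orthogonal to $I$ and $\mathring\Pi$. Then $u=H-h$, so $\int_\Sigma u=0$ by Lemma~\ref{lem:heat}. Since $X$ is Einstein and the boundary volumes agree, the ambient curvature terms in \eqref{eq:a2} contribute equally for $\Omega$ and $B$. With $\gamma=\alpha/\beta$, the inequality $a_2(\Omega)\leq a_2(B)$ becomes
\begin{equation}\label{eq:first}
  \int_\Sigma\big(\gamma u^2+\tau v^2+2\tau y_0v+|S|^2\big)\leq0.
\end{equation}
On the other hand, Proposition~\ref{prop:identity} and Lemma~\ref{lem:algebra} give
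\begin{equation}\label{eq:second}
  \int_\Sigma\big(\tau(mh-2\ell y_0)v+m\tau uv-\ell\tau v^2+Q(S)\big)=0.
\end{equation}
By \eqref{eq:A0}, $mh-2\ell y_0=(m\lambda^2+\varepsilon\ell)/\lambda>0$. We add to \eqref{eq:first} the multiple of \eqref{eq:second} that cancels the linear term. The multiplier is
\[
  \theta=\frac{2\varepsilon}{m\lambda^2+\varepsilon\ell},
\]
and the result is
\begin{equation}\label{eq:square}
  \int_\Sigma\big(\gamma u^2+\theta m\tau uv+\tau(1-\theta\ell)v^2+|S|^2+\theta Q(S)\big)\leq0.
\end{equation}
By Lemma~\ref{lem:algebra}, the integrand is positive definite in $(u,v,S)$ provided that
\begin{equation}\label{eq:conditions}
  -1<\theta<\frac1\ell
  \qquad\text{and}\qquad
  \theta^2m\ell p<4\gamma(1-\theta\ell).
\end{equation}
To check this, note that $3m^2-7m+6\geq2(m^2-m-3)$, and so
\[
  \gamma\geq\tfrac12m(m-1)(m+2)\geq\tfrac52mp.
\]

If $\varepsilon=-1$, then $\lambda>1$, and hence $-1\leq-2/p<\theta<0$. It follows that $\theta^2m\ell p<4m\ell/p<4m<4\gamma$. Thus \eqref{eq:conditions} holds for every radius.

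If $\varepsilon=1$, then \eqref{eq:range} says that $m\lambda^2\geq\ell+\frac15$, so $0<\theta<1/\ell$. The second condition in \eqref{eq:conditions} is equivalent to $m\ell p<\gamma(m^2\lambda^4-\ell^2)$. This holds because $m^2\lambda^4-\ell^2>2\ell/5$.

In either case \eqref{eq:square} forces $A=A_0$, and Lemma~\ref{lem:recognize} applies.
\end{proof}

\section{Lower curvature bounds}\label{sec:comparison}

In this section, we prove Theorem~\ref{thm:B}. Its hypotheses give $h\geq0$ and $\kappa+h^2=\rho^{-2}>0$, where $\rho$ is the intrinsic radius of $\partial B$. We first identify the boundary, then the interior.

\begin{lemma}\label{lem:round}
Under the assumptions of Theorem~\ref{thm:B}, $A=hI$ and $\Sigma$ is isometric to the round sphere of radius $\rho$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:umbilic} gives $A=hI$ and $\Ric=m\kappa g$ on $\Sigma$. The operator $E=R(\cdot,\nu)\nu$ on $T\Sigma$ then equals $\kappa I$. For $n=3$, this is because the Ricci tensor determines the curvature. For $n\geq4$, it is because $E\geq\kappa I$ and $\tr E=m\kappa$. The Gauss equation now gives $\Ric_\Sigma=(m-1)\rho^{-2}g$.

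Connectedness follows from the usual second variation argument. Suppose that $\Sigma$ is disconnected, and take a shortest geodesic joining distinct components, of length $L$. Vary it along the fields $\varphi e_i$, where the $e_i$ form a parallel orthonormal normal frame. Summing over $i$ gives
\[
  0\leq\int_0^L(\varphi'^2-\kappa\varphi^2)\dd t-h\big(\varphi(0)^2+\varphi(L)^2\big).
\]
If $\kappa\geq0$, the choice $\varphi=1$ makes the right-hand side negative. If $\kappa=-c^2$ with $c>0$, then $h>c$. The choice $\varphi=\cosh(c(t-L/2))$ makes it $2(c\tanh(cL/2)-h)\varphi(L)^2<0$. Hence $\Sigma$ is connected.

Since $\vol(\Sigma)=\vol(\partial B)$, the equality case of Bishop's volume theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose first that $\kappa>0$. Hang and Wang \cite[Theorems~2 and~3]{HW} proved that a compact manifold with $\Ric\geq m\kappa g$ is isometric to $B$ if its boundary is isometric to $\partial B$ and satisfies $A\geq hI$. So Lemma~\ref{lem:round} suffices.

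For $\kappa\leq0$ the corresponding rigidity is also known (compare \cite{Xi,MW}). We include a proof by the method of \cite{HW}. In this case $h>0$.

Identify $\Sigma$ with $\{|y|=\rho\}\subset\R^n$. For a unit vector $e$, let $f=\langle y,e\rangle$, so that
\[
  \Delta_\Sigma f=m\rho^{-2}f,\qquad |\nabla f|^2+\rho^{-2}f^2=1.
\]
Since $\kappa\leq0$, there is a unique solution $u$ of $\Delta u=n\kappa u$ with boundary value $f$. Put $\eta=\partial_\nu u$ and $\phi=|\nabla u|^2+\kappa u^2$. The Bochner formula gives
\[
  -\tfrac12\Delta\phi=|\nabla^2u+\kappa ug|^2+(\Ric-m\kappa g)(\nabla u,\nabla u)\geq0,
\]
so $\phi$ attains its maximum on $\Sigma$. There we have $\nabla^2u(\nu,\nu)=-\kappa f-mh(\eta-hf)$, and hence
\begin{equation}\label{eq:boundary}
  \phi=1+\eta^2-h^2f^2,\qquad
  \tfrac12\partial_\nu\phi=\langle\nabla\eta-h\nabla f,\nabla f\rangle-mh\eta(\eta-hf).
\end{equation}

Suppose that the maximum exceeds $1$. At a boundary maximum point, $|\eta|>h|f|$ and $\eta\nabla\eta=h^2f\nabla f$. Then \eqref{eq:boundary} gives
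\[
  \tfrac12\partial_\nu\phi=-h\Big(1-\frac{hf}\eta\Big)\big(|\nabla f|^2+m\eta^2\big)<0,
\]
which is impossible. Thus $|\eta|\leq h|f|$ on $\Sigma$. At a zero of $f$ we therefore have $\eta=0$, $|\nabla\eta|\leq h|\nabla f|$, and $\phi=1$. This is a maximum point with $\partial_\nu\phi\leq0$, so Hopf's lemma yields $\phi\equiv1$.

Let $u_1,\dots,u_n$ be the solutions associated with the coordinate functions. Polarization gives
\[
  \langle\nabla u_i,\nabla u_j\rangle=\delta_{ij}-\kappa u_iu_j.
\]
The matrix $\delta_{ij}-\kappa y_iy_j$ is the inverse of the complete metric of curvature $\kappa$ on $\R^n$ in which $\{|y|\leq\rho\}$ is a copy of $\overline B$. Hence $U=(u_1,\dots,u_n)$ is a local isometry into this space, and it is the identity on $\Sigma$. Being open on the interior of $M$, it maps the interior into $\{|y|<\rho\}$. This map is proper, hence a covering, hence an isometry onto $B$.
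\end{proof}

\section{Convergence without a rate}\label{sec:rate}

In this section, we prove the two parts of Theorem~\ref{thm:C}.

\subsection{Domains of revolution}

We first record a constraint that requires no symmetry. Recall the function $b$ from \eqref{eq:b}.

\begin{lemma}\label{lem:average}
Under the assumptions of Lemma~\ref{lem:periodic}, all geodesics in a given component of $\Sigma$ have the same average of $b$.
\end{lemma}

\begin{proof}
The subprincipal symbol of $\Lambda$ is $-b/2$. Because $\Phi_T=\Id$, the operator $e^{iT\Lambda}$ is pseudodifferential of order zero. Its principal symbol is a locally constant Maslov factor times
\[
  \exp\Big(-\frac i2\int_0^Tb\circ\Phi_t\dd t\Big);
\]
see \cite[Section~3]{DG} or \cite[Section~29.2]{Ho}. Since $e^{iT\Lambda}-\zeta\Id$ is compact, this symbol equals $\zeta$. The integral is continuous and locally takes values in a discrete set, so it is locally constant.
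\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Fix a component $\Sigma_0$ of $\Sigma$, and intersect it with a three-dimensional subspace containing the axis. The result is a totally geodesic surface of revolution $N\subset\Sigma_0$. By Lemma~\ref{lem:periodic}, its geodesic flow is periodic, so $N$ is a sphere. Such metrics are classified in \cite[Theorem~4.13 and Corollary~4.16]{Be}. After rescaling, the metric of $N$ is
\[
  (1+\psi(\cos t))^2\mathrm dt^2+\sin^2t\,\mathrm d\vartheta^2,\qquad 0\leq t\leq\pi,
\]
where $\psi\colon[-1,1]\to(-1,1)$ is odd and $\psi(1)=0$. The profile curve is then $(\sin t,z(t))$, with
\[
  z'(t)^2=(1+\psi(\cos t))^2-\cos^2t.
\]
Let $\kappa_1$ be the principal curvature of $\Sigma_0$ along the profile. Let $\kappa_2$ be the other one, which has multiplicity $m-1$. If $s$ is arclength along the profile, then $\kappa_2\dd s=\pm z'(t)\dd t/\sin t$.

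On the equator $t=\pi/2$, we have $\kappa_2=\pm1$, and the Gauss curvature $\kappa_1\kappa_2$ of $N$ is $1$ because $\psi(0)=0$. Hence $b=\kappa_1+(m-2)\kappa_2=\pm(m-1)$ along this geodesic. A meridian has length $2\pi$, and along it $b=(m-1)\kappa_2$. Lemma~\ref{lem:average} therefore gives
\begin{equation}\label{eq:meridian}
  \Big|\int_0^\pi\frac{z'(t)}{\sin t}\dd t\Big|=\pi.
\end{equation}
For $t\neq\pi/2$, the function $G(y)=\sqrt{y^2-\cos^2t}$ is strictly concave on $y\geq|\cos t|$. Since $\psi$ is odd,
\[
  |z'(t)|+|z'(\pi-t)|=G(1+\psi(\cos t))+G(1-\psi(\cos t))\leq2G(1)=2\sin t,
\]
with equality only if $\psi(\cos t)=0$. Comparing with \eqref{eq:meridian}, we find $\psi\equiv0$. Then $z'=\pm\sin t$, and $\Sigma_0$ is a round sphere.

Return to the original scale, and let $r$ be the radius of $B$. We have shown that $\Omega$ is a ball of radius $r_0$ from which balls of radii $r_1,\dots,r_j$ have been removed, where $j\geq0$. Lemma~\ref{lem:heat} gives
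\[
  r_0^m+\sum_{i=1}^jr_i^m=r^m,\qquad r_0^{m-1}-\sum_{i=1}^jr_i^{m-1}=r^{m-1}.
\]
These identities force $r_0=r$ and $j=0$.
\end{proof}

\subsection{Counterexamples in hyperbolic spaces}

Call a closed Riemannian manifold \emph{aperiodic} if the initial vectors of its closed geodesics form a null set. If $\Sigma$ is aperiodic, the theorem of Duistermaat and Guillemin \cite[Theorem~3.5]{DG} gives
\[
  \#\{k:\sigma_k\leq\sigma\}=c_0\sigma^m+c_1\sigma^{m-1}+o(\sigma^{m-1}).
\]
Taking Laplace transforms shows that $c_0$ and $c_1$ are determined by $a_0$ and $a_1$. Inverting the expansion gives
\begin{equation}\label{eq:two-term}
  \sigma_k=(k/c_0)^{1/m}-\frac{c_1}{mc_0}+o(1).
\end{equation}
We will use the following standard dichotomy.

\begin{lemma}\label{lem:analytic}
A closed connected real-analytic Riemannian manifold of dimension at least two is aperiodic unless $\Phi_T=\Id$ for some $T>0$.
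\end{lemma}

\begin{proof}
The analytic set $\{(v,t):t>0,\ \Phi_tv=v\}$ is a countable union of connected analytic submanifolds. By the first variation of length, $t$ is constant on each. So only countably many periods occur. For each of them, the fixed set is an analytic subset of the connected unit tangent bundle, and hence is either null or the whole bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
We first check that geodesic spheres in $X=\K\mathrm H^d$ are aperiodic. A sphere of radius $t$ meets a totally geodesic $\C\mathrm H^2$ through its center in a totally geodesic Berger sphere. The dual metric of the latter is proportional to $|\xi|^2-\tanh^2t\,\xi(Z)^2$, where $Z$ is the Hopf field and $|\xi|$ is the round norm. Its geodesics are thus great circles composed with a Hopf rotation of relative speed $-\tanh^2t\,\xi(Z)/|\xi|$. When this number is irrational and $|\xi(Z)|<|\xi|$, the geodesic does not close. Lemma~\ref{lem:analytic} now applies.

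Let $r$ be the radius of $B$. The geodesic sphere of radius $t$ has volume
\[
  V(t)=\vol(\mathbb S^m)\sinh^mt\cosh^{q-1}t,
\]
and the integral of $\tr A$ over it is $V'(t)$. By \eqref{eq:two-term}, it suffices to find a domain with disconnected aperiodic boundary such that $\vol(\Sigma)=V(r)$ and $\int_\Sigma\tr A=V'(r)$.

Consider the circles of radius at least $1$ about a point of a totally geodesic hyperbolic plane in $X$. Their curvatures are uniformly bounded, and their normal injectivity radii are bounded below. For small $t$, the tubes of radius $t$ about them are therefore embedded, and $\tr A=(m-1)/t+O(1)$ on their boundaries, uniformly in the circle. Choose $t_0$ so small that $H>h$ on all tubes of radius $t_0$, and that the tube about the circle of radius $1$ has boundary volume less than $V(r)$. By enlarging the circle, we can make this volume exactly $V(r)$.

Fix that circle. Let $\Omega_t$ be its tube of radius $t\leq t_0$, and put $W(t)=\vol(\partial\Omega_t)$. Then $W'(t)=\int_{\partial\Omega_t}\tr A$, so
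\[
  W(t_0)=V(r),\qquad W'(t_0)>V'(r)>0.
\]
Choose $t_1<t_0$ with $W'>V'(r)$ on $[t_1,t_0]$. Each $\partial\Omega_t$ is analytic and is a sphere bundle over a circle. It has infinite fundamental group, so it is aperiodic by Lemma~\ref{lem:analytic}.

For an integer $N$ and $t\in[t_1,t_0]$, define $\delta(t)>0$ by
\[
  NV'(\delta(t))=W'(t)-V'(r).
\]
This function is continuous. As $N\to\infty$, we have $\delta\to0$ and $NV(\delta)=O(\delta)$, uniformly in $t$. For large $N$, the function $W(t)+NV(\delta(t))-V(r)$ is thus negative at $t_1$ and positive at $t_0$. Let $t$ be one of its zeros.

Since $N=O(\delta^{1-m})$, for large $N$ the fixed open set $\Omega_{t_1}$ contains $N$ disjoint closed balls of radius $\delta=\delta(t)$. Remove them from $\Omega_t$. The resulting domain has disconnected aperiodic boundary, and
\[
  \vol(\Sigma)=W(t)+NV(\delta)=V(r),\qquad
  \int_\Sigma\tr A=W'(t)-NV'(\delta)=V'(r).\qedhere
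\]
\end{proof}

\end{document}
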